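# The impact problem for Newton's cradle and the discrete $p$-Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how energy leaves a localized disturbance in a chain of oscillators with fully nonlinear contacts. For the discrete $p$-Schrödinger equation with a sufficiently large exponent, we prove that exciting the end site of a semi-infinite chain launches a pulse which travels forever. The pulse converges to an exact solitary wave at the sharp rate $1/\tau$, and we compute the fraction of the mass it carries. The limiting wave attracts an open set of data, although it is orbitally unstable. In Newton's cradle, an impact of size $\varepsilon$ produces a traveling breather with this profile, which crosses a number of beads growing like a power of $1/\varepsilon$. For every exponent, including that of Hertz, we construct in both models finitely supported data whose solutions stay close to a solitary wave for all positive times.

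## 1 Introduction

A Newton's cradle is a row of touching beads, each held by a confining potential. For harmonic confinement and contacts of Hertz type, the displacements obey
$$\ddot x_n+x_n=(x_{n-1}-x_n)_+^\alpha-(x_n-x_{n+1})_+^\alpha ,\tag{1.1}$$
where $\alpha>1$, and $\alpha=3/2$ for spheres [7, 9]. The basic experiment consists in striking the first bead. The linearized chain transmits nothing, so any transport that follows is a purely nonlinear effect.

Oscillations of small amplitude $\varepsilon$ are modulated, on a slow time $\tau$ proportional to $\varepsilon^{\alpha-1}t$, by the discrete $p$-Schrödinger (DpS) equation
$$i\dot a_n=f(a_{n+1}-a_n)-f(a_n-a_{n-1}),\qquad f(u)=|u|^{\alpha-1}u,\quad p=\alpha+1 .\tag{1.2}$$
This equation was derived in [7]. Bidégaray-Fesquet, Dumas and James [1] justified it up to times $t=O(|\ln\varepsilon|\,\varepsilon^{1-\alpha})$, and its static breathers were constructed in [10]. Simulations show that an impact generates a traveling breather in both models [9, 15].

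Two problems on these moving excitations were left open in [1]: the existence of exact localized traveling solutions of (1.2), and the description of energy propagation from a localized disturbance. The closest later work we know is that of James [8]. He computed traveling breathers numerically, found that they carry non-decaying tails except for special parameter values, and approximated solitary waves formally for large $p$.

In this paper we solve the impact problem for (1.2) when $\alpha$ is large. The solution with $a_n(0)=\delta_{n,0}$ on the half-line converges, in a moving frame, to an exact solitary wave (theorem 2.2). This wave is stable on one side and unstable on the other (theorem 2.3). The same relaxation takes place in the cradle up to times of order $\varepsilon^{3(1-\alpha)/2}$, far beyond the logarithmic range of [1] (theorem 2.4). These three results do not cover $\alpha=3/2$. For all $\alpha>1$, we prove that exact solitary waves exist and that suitable finitely supported disturbances converge to them (theorem 2.5).

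One-sided stability with algebraic relaxation is the behavior predicted formally for embedded solitons in [14, 16]. It differs from the asymptotic stability of Fermi–Pasta–Ulam solitary waves, which is known in the long-wave and high-energy limits [4, 6, 13]. We borrow from those works the use of exponential weights in a moving frame. Our argument reduces the passage of the pulse through one site to an explicit one-dimensional map with a saddle-node. A small perturbation normally destroys a saddle-node, and the main point is that the conservation laws preserve this one exactly.

Section 2 introduces the notation and states the results. Section 3 treats large exponents, and section 4 treats arbitrary ones. Section 5 lists open problems, and the appendix solves the three-site problem used in section 3.

## 2 Dynamical equations and main results

### 2.1 Lattice model

We put $u_n=a_{n+1}-a_n$ and consider
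$$i\dot a_n=\chi_nf(u_n)-\chi_{n-1}f(u_{n-1}),\qquad n\in\mathbb Z,\quad \chi_n\in[0,1].\tag{2.1}$$
The infinite chain corresponds to $\chi\equiv1$. The semi-infinite chain, with a free end at $n=0$, corresponds to $\chi_n=1$ for $n\ge0$ and $\chi_n=a_n=0$ for $n<0$. We use the same convention for (1.1).

The mass and the energy
$$N=\sum_n|a_n|^2,\qquad H=\sum_n\chi_n|u_n|^p$$
are conserved, so the flow is global in $\ell_2$. It is $C^1$ with respect to the data and $\chi$. If $a$ is a solution, so is $\zeta a(|\zeta|^{\alpha-1}\tau)$ for every $\zeta\in\mathbb C$.

We set $W=(4/3)^{p/10}$ and denote by $\mathcal X$ the Banach space with norm $\|a\|_2+\sup_{n\ge0}W^n|a_n|$. The flow is continuous in $\mathcal X$. The symbol $o(1)$ refers to $p\to\infty$ unless stated otherwise.

### 2.2 The limiting map

For $b>0$ define
$$I(b)=\int_0^\infty\frac{dy}{(1+e^y)\sqrt{b+4\ln\cosh(y/2)}},\qquad \gamma(b)=\sqrt b-2I(b),\qquad F(b)=b-\gamma(b)^2 .$$
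We also put $b_{\rm i}=4\ln2$. As we shall see, $b$ measures the excess mass of a pulse, $b_{\rm i}$ is its value after an impact, and $F$ describes one step along the chain.

**Lemma 2.1.** *One has $\gamma'>0$ and $F'>0$. The function $\gamma$ has a unique zero $b_\infty$, and $b_\infty<b_{\rm i}$.*

*Proof.* We have $I'<0$, $(\sqrt b\,I)'>0$ and $F=4\sqrt b\,I-4I^2$. Moreover $I(b)\to\infty$ as $b\to0$, and $I(b)<\ln2/\sqrt b$ gives $\gamma(b_{\rm i})>0$. ∎

### 2.3 Long-time asymptotics

**Theorem 2.2.** *There exists $\alpha_0$ such that the following holds for $\alpha\ge\alpha_0$.*

*(i) There are $T^*=\pi/2+o(1)$ and a nonzero, exponentially decaying function $Q:\mathbb R\to\mathbb C$ such that $Q(n-\tau/T^*)$ solves (1.2) on $\mathbb Z$.*

*(ii) Consider the semi-infinite chain with $a_n(0)=\delta_{n,0}$, or with any datum close enough to this one in $\mathcal X$. There are constants $\Lambda,K>0$ and real functions $\xi,\vartheta$ such that $\xi(\tau)=\Lambda^{\alpha-1}\tau/T^*+O(\ln\tau)$ as $\tau\to\infty$, and*
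$$\sup_nW^{n-\xi(\tau)}\big|a_n(\tau)-\Lambda e^{i\vartheta(\tau)}Q(n-\xi(\tau))\big|\le\frac K\tau,\qquad\tau\ge1 .\tag{2.2}$$
*The rate is sharp. At the times $\tau_j$ when the pulse is centered between the sites $j$ and $j+1$, the ratio $|a_j+a_{j+1}|/|a_j-a_{j+1}|$ exceeds its limit by an amount comparable to $1/j$.*

*(iii) For $a_n(0)=\delta_{n,0}$, where $N=H=1$, the limiting wave has speed $2/\pi+o(1)$, energy $1+O(e^{-cp})$ for some $c>0$, and mass*
$$1-\frac{4\ln2-b_\infty+o(1)}p .$$

We also write $Q$ for the sequence $(Q(k))_{k\in\mathbb Z}$.

**Theorem 2.3.** *Let $\alpha\ge\alpha_0$ and consider the infinite chain.*

*(i) There is an open subset of $\mathcal X$, with $Q$ in its closure, all of whose elements generate solutions satisfying (2.2).*

*(ii) There exist $\eta>0$ and data arbitrarily close to $Q$, differing from it at two sites only, whose solutions reach an $\ell_2$ distance at least $\eta$ from the set $\mathcal O=\{\zeta Q(\cdot-\xi):\zeta\in\mathbb C,\ \xi\in\mathbb R\}$.*

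The next result concerns the cradle itself.

**Theorem 2.4.** *Let $\alpha\ge\alpha_0$. There are $\varepsilon_0,\kappa,K>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$, let $x$ solve (1.1) on the semi-infinite chain with $x_n(0)=0$ and $\dot x_n(0)=\varepsilon\delta_{n,0}$. For each integer $j$ with $1\le j\le\kappa\,\varepsilon^{(1-\alpha)/2}$, there are a time $t_j$ comparable to $j\varepsilon^{1-\alpha}$ and $\zeta_j\in\mathbb C$ with $|\zeta_j|=\varepsilon(1+o(1))$ such that*
$$\sup_{n\ge0}W^{n-j}\big|\dot x_n(t_j)+ix_n(t_j)-\zeta_jQ(n-j)\big|\le\frac{K\varepsilon}j .$$

In the last result the exponent is arbitrary. The state $X$ stands for $a$ in (1.2) and for $(x,\dot x)$ in (1.1), and $t$ denotes time in both.

**Theorem 2.5.** *Let $\alpha>1$. Consider on $\mathbb Z$ either (1.2) with any $T>0$, or (1.1) with $T=2\pi m$ for an integer $m\ge1$.*

*(i) There is a nonzero solution $Z_n(t)=Z_0(t-nT)$ with $|Z_0(t)|\le C\exp(-c\,\alpha^{|t|/T})$. For (1.1) one has $\|Z(t)\|_2\le C_\alpha m^{-1/(\alpha-1)}$.*

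*(ii) For every $\eta>0$ there is a solution $X$ with finitely supported initial datum such that, for some $C,c>0$ and all $t\ge0$,*
$$\|X(t)-Z(t)\|_2\le\eta,\qquad\sup_ne^{n-t/T}|X_n(t)-Z_n(t)|\le Ce^{-ct}.$$

In particular, the Hertzian cradle admits finitely supported disturbances of arbitrarily small energy which send almost all of it to infinity at constant speed.

## 3 The passage map via Gronwall estimates

In this section $p$ is large. The constants $C,c>0$ do not depend on $p$, whereas $K$ may. We write $\Omega$ for any bound of the form $\exp(Cp^{3/4})$, and $\nu$ for any bound of the form $\Omega/W$. Thus $\nu$ is exponentially small and absorbs powers of $p$ and $\Omega$. The choice of $W$ gives
$$|f(u)|\le CW^{-10}|u|,\qquad|Df(u)|+|D^2f(u)|\le Cp^2W^{-10}\qquad\text{for }|u|\le3/4 .\tag{3.1}$$

A *section state* is a triple $z=(b,s,\chi)$ with $\chi_k=1$ for $k\ge0$. We identify it with the sequence given by
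$$a_0=\frac{\rho+i}2,\qquad a_1=\frac{\rho-i}2,\qquad\rho=\Big(1+\frac{2(b-b_{\rm i})}p\Big)^{1/2},\qquad s=(a_k)_{k\ne0,1}.$$
Its mass is $1+(b-b_{\rm i})/p+\|s\|_2^2$.

We introduce the weights $w_k=W^k$ for $k\le0$ and $w_k=W^{k-1}$ for $k\ge1$, and the distances
$$d_\perp(z,\tilde z)=\sup_{k\ne0,1}w_k|a_k-\tilde a_k|+\sup_{k<0}w_k|\chi_k-\tilde\chi_k|,\qquad d=|b-\tilde b|+d_\perp .$$
We work in the convex set
$$\mathcal D=\big\{z:\ b\in J,\ \ \|s\|_2\le\tfrac1{100},\ \ w_k|a_k|\le1\text{ for }k\ge2\big\},\qquad J=[b_\infty/2,\,4].$$
A function on $\mathcal D$ is $O_1(\nu)$ if its supremum and its Lipschitz constant for $d$ are at most $\nu$. It is $o_1(1)$ if both tend to zero. Finally, $\tau_\pm=\pi/2\pm1/100$.

### 3.1 The three-site problem

Let $a^b=(a_0,a_1,a_2)$ solve (2.1) when only the bonds $0$ and $1$ are present, starting from $((\rho+i)/2,(\rho-i)/2,0)$. The next lemma is proved in the appendix.

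**Lemma 3.1.** *The following holds uniformly for $b\in J$.*

*(i) There are a time $\tau_{\rm m}=\pi/2+o(1)$, with $|\partial_b\tau_{\rm m}|\le C\sqrt p$, and an angle $\sigma$ such that*
$$a_0(\tau_{\rm m})=\tfrac\rho3(1-e^{2i\sigma}),\qquad u_1(\tau_{\rm m})=-ie^{2i\sigma},\qquad\sqrt p\,\sigma\to-\tfrac32\gamma\ \text{ in }C^1(J).$$

*(ii) On $[0,\tau_+]$ one has $|a_0|,|a_2|\le0.72$ and $|u_0|,|u_1|\ge1/2$. The sum $|u_0|^p+|u_1|^p$ is constant and equals $1+O_1(\nu)$. On $[\tau_-,\tau_+]$ one has $|u_0|\le0.74$.*

*(iii) One has $\int_0^{\tau_+}|u_0u_1|^\alpha d\tau\le Cp^{-1/2}$.*

A direct Gronwall estimate for the linearization would give $e^{Cp}$, which is too large for our purpose. The following bound is better.

**Lemma 3.2.** *The evolution operator of the three-site system linearized at $a^b$ is bounded by $\Omega$ on $[0,\tau_+]$.*

*Proof.* Let $y$ solve the linearized system. For $l=0,1$ put $v_l=y_{l+1}-y_l$ and $\eta_l=\operatorname{Re}(\overline{f(u_l)}v_l)$. Since
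$$Df(u_l)v_l=|u_l|^{\alpha-1}v_l+(\alpha-1)\eta_l\,u_l/|u_l|^2,$$
we have $|\dot y|\le C|y|+Cp(|\eta_0|+|\eta_1|)$.

The quantity $\eta_l$ is the linearization of $|u_l|^p/p$, whose time derivative is $\pm\operatorname{Im}(\overline{f(u_0)}f(u_1))$. Hence $|\dot\eta_l|\le Cp|u_0u_1|^\alpha|y|$. The logarithmic growth rate of $|y|+p^{1/4}(|\eta_0|+|\eta_1|)$ is therefore at most $C(p^{3/4}+p^{5/4}|u_0u_1|^\alpha)$. We conclude with lemma 3.1(iii). ∎

### 3.2 Passage through one site

**Proposition 3.3.** *Let $a(\tau)$ and $\tilde a(\tau)$ be the solutions issued from $z,\tilde z\in\mathcal D$. On $[0,\tau_+]$ one has*
$$|u_k|\le\tfrac34\quad(k\ne0,1),\qquad\sup_kw_k|a_k-\tilde a_k|\le\Omega\,d(z,\tilde z).\tag{3.2}$$
*On $[\tau_-,\tau_+]$ one has $|u_0|\le3/4$, and $|a_2|^2-|a_1|^2$ increases with slope at least $1$. It vanishes at a time $T(z)=\pi/2+o(1)$, whose Lipschitz constant is at most $\Omega$.*

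*Set $\lambda=iu_1(T)$, $a_k'=a_{k+1}(T)/\lambda$ and $\chi'_k=\chi_{k+1}$. This defines a section state $z'=\mathcal Tz$, and*
$$b'=F(b)+o_1(1),\qquad\sqrt p\,a'_{-1}=i\gamma(b)+o_1(1),\tag{3.3}$$
$$|\lambda|=1+O_1(\nu),\qquad\sqrt p\,\arg\lambda=-\gamma(b)+o_1(1),\tag{3.4}$$
$$\sup_{k\ne0,1}w_k|a'_k|\le\nu,\qquad d_\perp(z',\tilde z')\le\nu\,d(z,\tilde z).\tag{3.5}$$

*Proof.* We call a site *outer* if it differs from $0,1,2$. The weighted suprema below are finite, because the equation and its linearization are well posed in $\mathcal X$.

*Step 1: the solution.* Put $y=(a_0,a_1,a_2)-a^b$. Suppose that $|y|\le1/p$ and that $|u_k|\le3/4$ for $k\ne0,1$. By (3.1), for outer $k$,
$$|\dot a_k|\le CW^{-10},\qquad w_k|\dot a_k|\le CW^{-8}\Big(1+\sup_{l\ \rm outer}w_l|a_l|\Big).$$
Thus $w_k|a_k|\le2$ at outer sites.

The difference $y$ solves the system of lemma 3.2 with a forcing $O(p^2|y|^2+W^{-10})$, and $|y(0)|\le1/W$. A continuity argument gives $|y|\le\nu$. By lemma 3.1(ii), it follows that $|u_k|\le0.73+o(1)$ for $k\ne0,1$. Both assumptions are improved, so they hold on $[0,\tau_+]$.

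*Step 2: derivatives.* Let $\partial$ denote differentiation in $\mathcal D$ along a direction of unit $d$-length. Set
$$P=\max_{k=0,1,2}|\partial a_k|,\qquad Y=\sup_{k\ \rm outer}w_k|\partial a_k|.$$
For outer $k$, (3.1) gives $w_k|\partial\dot a_k|\le Cp^2W^{-8}(P+Y+1)$. The three remaining components solve the system of lemma 3.2 with a forcing at most $\nu(P+Y+1)$. Their initial value is $(\partial b)\,\partial_ba^b(0)+O(1/W)$. Consequently
$$P\le\Omega,\qquad Y\le2,\qquad\partial(a_0,a_1,a_2)=(\partial b)\,\partial_ba^b+O(\nu).$$
Integration along segments of $\mathcal D$ proves (3.2). It also shows that $(a_0,a_1,a_2)=a^b+O_1(\nu)$ at each time.

*Step 3: exit.* On $[\tau_-,\tau_+]$ all bonds other than bond $1$ satisfy (3.1). Hence $\dot a_0$, $\dot a_1+\dot a_2$ and $|u_1|^p-1$ are $O_1(\nu)$ there, and $\dot u_1=2iu_1+O(\nu)$. By lemma 3.1(i),
$$|a_2|^2-|a_1|^2=\operatorname{Re}\big((a_1+a_2)\bar u_1\big)=\sin(2\tau-\pi)+o(1),$$
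and this holds in $C^1$ with respect to $\tau$. The claims on $T$ follow.

Since $a_0+a_1+a_2=\rho$ for $a^b$, we obtain
$$a_0(T)=\tfrac\rho3(1-e^{2i\sigma})+O_1(\nu),\qquad(a_1+a_2)(T)=\tfrac\rho3(2+e^{2i\sigma})+O_1(\nu),$$
and $|\lambda|=1+O_1(\nu)$. The condition $|a_1|=|a_2|$ means that $\rho'=(a_1+a_2)(T)/\lambda$ is real. It is close to $1$, so $z'$ is a section state, and
$$b'=b-\tfrac49\,p\rho^2\sin^2\sigma+O_1(\nu),\qquad\arg\lambda=\arg(2+e^{2i\sigma})+O_1(\nu).$$
Lemma 3.1(i) now gives (3.3) and (3.4). Finally, $w_k=w_{k+1}/W$ for $k\neq0,1$. The shift therefore gains a factor $1/W$ in the bounds of steps 1 and 2, which proves (3.5). ∎

Since $F'$ is bounded below on $J$, estimates (3.3) and (3.5) give the cone property
$$d_\perp(z,\tilde z)\le b-\tilde b\quad\Longrightarrow\quad d_\perp(z',\tilde z')\le b'-\tilde b'\ \text{ and }\ b'-\tilde b'\ge c\,(b-\tilde b).\tag{3.6}$$

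### 3.3 The solitary wave

The limiting fixed point is degenerate, since $F'(b_\infty)=1$, so the implicit function theorem does not apply. We solve all but three of the fixed point equations and recover those three from the conservation laws.

**Lemma 3.4.** *The map $\mathcal T$ has a fixed point $z^*\in\mathcal D$ with $\chi\equiv1$, $\lambda=1$ and $b^*=b_\infty+o(1)$. The corresponding solution $a^*$ decays exponentially as $|k|\to\infty$. For $k\le-1$ and $\tau\in[0,\tau_+]$,*
$$|a_k^*|+|\dot a_k^*|\le Cw_k^3,\qquad|u_k^*|+|\dot u_k^*|\le CW^3w_k^3.\tag{3.7}$$

*Proof.* Let $m_k=\min(w_k,w_k^{-1})^3$. The states with $\chi\equiv1$, $b\in J$ and $|a_k|\le m_k$ for $k\ne0,1$ form a convex subset of $\mathcal D$ which is compact for the $\ell_2$ topology.

For these states, the argument of step 1 with the weights $1/m_k$ gives $|a_k(\tau)|\le2m_k$ at outer sites. Hence $|u_k(\tau)|\le CW^3m_k$ for $k\ne0,1$, which will imply (3.7). Moreover,
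$$\Phi_k=-i\int_0^{T}f(u_k)\,d\tau$$
satisfies $|\Phi_k|\le CW^{-7}m_k\le m_k$ for $k\neq0,1$.

We apply Schauder's theorem to the map which replaces $a_k$ by $-\Phi_k$ for $k\ne0,1$, and replaces $b$ by the point of $J$ nearest to $b+\sqrt p\arg\lambda$. By (3.4), the value of $b$ at a fixed point is not an endpoint of $J$. Thus $\arg\lambda=0$ and $b=b_\infty+o(1)$.

Put $\hat a_k=a_{k+1}(T)$ and write $a_k$ for $a_k(0)$. Integrating (2.1) gives
$$\hat a_k-a_k=(a_{k+1}+\Phi_{k+1})-(a_k+\Phi_k).$$
So $\hat a-a$ is supported in $\{-1,0,1\}$ and has zero sum. With the real numbers $x=\lambda\rho'-\rho$ and $y=\lambda-1$, its three entries are $-x$, $(x+iy)/2$ and $(x-iy)/2$.

All bonds of $a$ and $\hat a$ other than bond $0$ satisfy (3.1). The equality $H(\hat a)=H(a)$ therefore gives
$$|y|\le|\lambda^p-1|\le\nu(|x|+|y|).$$
The equality $N(\hat a)=N(a)$ reads
$$\tfrac12x(\lambda\rho'+\rho)+\tfrac12y(\lambda+1)=|a_{-1}|^2-|\hat a_{-1}|^2 .$$
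Its right side is $o(1)|x|$, by (3.3). Hence $x=y=0$ and $\hat a=a$. ∎

With $T^*=T(z^*)$ we have $a^*_{n+1}(\tau+T^*)=a_n^*(\tau)$ for all $\tau$. The function $Q(\xi)=a_0^*(-\xi T^*)$ proves theorem 2.2(i).

### 3.4 Mass and energy balance

The distance $d$ does not control the mass and energy left far behind the pulse, so we subtract them. For sequences $a$ and $r$, with differences $u$ and $U$, set
$$R(a,r)=\sum_{k\le-1}|a_k-r_k|^2,\qquad B(a,r)=\sum_{k\le-2}B_k,$$
$$B_k=\chi_k|u_k|^p-|U_k|^p-p\operatorname{Re}\big(\overline{f(U_k)}(u_k-U_k)\big).$$
We then define
$$\mathcal N(z)=N(z)-R(z,Q),\qquad\mathcal H(z)=H(z)-B(z,Q),$$
$$\beta(z)=p\Big(\frac{\mathcal N(z)}{\mathcal H(z)^{2/p}}-\frac{N(Q)}{H(Q)^{2/p}}\Big).$$
Behind the pulse, $\mathcal N$ and $\mathcal H$ are affine in $a$, with rapidly decaying coefficients. Writing $d=d(z,z^*)$, we get from (3.1) and (3.7) that on $\mathcal D$
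$$\mathcal N=N(Q)+\frac{b-b^*}p+O(\nu d),\qquad\mathcal H=H(Q)+O(\nu d),\qquad\beta=b-b^*+O(\nu d),\tag{3.8}$$
where $H(Q)=1+O(\nu)$.

**Lemma 3.5.** *Assume that $z$ and $z'=\mathcal Tz$ lie in $\mathcal D$ and that $\chi_k\in\{0,1\}$ for all $k$. Then*
$$|\lambda|^p\mathcal H(z')=\mathcal H(z)+O(\nu d^2),\tag{3.9}$$
$$\beta(z')-\beta(z)=-\big(\gamma(b)-\gamma(b^*)\big)^2+o(1)\,d^2.\tag{3.10}$$

*Proof.* Put $y=a-a^*$, $v=u-u^*$ and $G_k=\chi_kf(u_k)-f(u_k^*)$. For $k\le-1$, (3.1) and (3.2) give
$$|y_k|+|v_k|\le\frac{\Omega d}{w_k},\qquad1-\chi_k=(1-\chi_k)^2\le\frac{d^2}{w_k^2},\qquad|G_k|\le\frac{\Omega W^{-10}d}{w_k}.$$

Using $i\dot y_k=G_k-G_{k-1}$, the symmetry of $Df$ and summation by parts, we find
$$\frac12\frac d{d\tau}R(a,a^*)=\operatorname{Im}(\bar y_{-1}G_{-1})-\sum_{k\le-2}\operatorname{Im}(\bar v_kG_k),$$
$$\frac1p\frac d{d\tau}B(a,a^*)=\operatorname{Im}(\bar G_{-2}G_{-1})+\sum_{k\le-2}\operatorname{Re}\Big(\overline{\dot u_k^*}\,\big(G_k-Df(u_k^*)v_k\big)\Big).$$
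If $\chi_k=1$, then
$$\operatorname{Im}(\bar v_kG_k)=\big(|u_k^*|^{\alpha-1}-|u_k|^{\alpha-1}\big)\operatorname{Im}(\overline{u_k^*}v_k).$$
If $\chi_k=0$, then $G_k=-f(u_k^*)$. So in all cases the $k$th term of either sum is at most $\Omega W^{-10}(|u_k^*|+|\dot u_k^*|)\,d^2/w_k^2$. By (3.7), both time derivatives are $O(\nu d^2)$.

At time $T=T(z)$, we replace the reference $a^*(T)$ by $r=\lambda a^*(T^*)$. For $k\le-1$ the two differ by at most $\Omega d\,w_k^3$. The derivatives of $R$ and $B$ with respect to the reference are proportional to $a-r$ and $u-U$, respectively. This replacement therefore changes $R$ and $B$ by $O(\nu d^2)$.

By homogeneity,
$$|\lambda|^2R(z',Q)=R(a(T),r)+|\lambda|^2|a'_{-1}-Q(-1)|^2,$$
$$|\lambda|^pB(z',Q)=B(a(T),r)+B_{-1}(a(T),r).$$
The last term is $O(\nu d^2)$ by (3.1). Conservation of $H$ now gives (3.9), and conservation of $N$ gives
$$|\lambda|^2\mathcal N(z')=\mathcal N(z)-|\lambda|^2|a'_{-1}-Q(-1)|^2+O(\nu d^2).$$
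The factor $|\lambda|$ cancels in $\mathcal N/\mathcal H^{2/p}$. By (3.3),
$$\sqrt p\,(a'_{-1}-Q(-1))=i(\gamma(b)-\gamma(b^*))+o(1)\,d,$$
and (3.10) follows. ∎

In the cone $d_\perp(z,z^*)\le|b-b^*|$, the quantities $d$, $|b-b^*|$ and $|\beta|$ are comparable. Since $c\le\gamma'\le C$ on $J$, we obtain there
$$-C\beta(z)^2\le\beta(z')-\beta(z)\le-c\,\beta(z)^2.\tag{3.11}$$
By (3.5), every fixed point of $\mathcal T$ lies in this cone and has $\chi\equiv1$. Thus $z^*$ is the only fixed point in $\mathcal D$.

### 3.5 Proof of theorems 2.2 and 2.3

**Relaxation.** Let $z_0\in\mathcal D$ describe the infinite or the semi-infinite chain, and assume that
$$d_\perp(z_0,z^*)<b_0-b^*,\qquad\|s_0\|_2<\tfrac1{200}.\tag{3.12}$$
Set $z_{j+1}=\mathcal Tz_j$, $\Lambda_{j+1}=\lambda(z_j)\Lambda_j$ and $\tau_{j+1}=\tau_j+|\Lambda_j|^{1-\alpha}T(z_j)$, with $\Lambda_0=1$ and $\tau_0=0$. Then $a_{j+k}(\tau_j)=\Lambda_j(z_j)_k$.

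We first check by induction that $z_j\in\mathcal D$. By (3.6), the state $z_j$ lies in the cone and $b_j>b^*$. Also $b_j\le F(4)+o(1)<4$ for $j\ge1$, and (3.5) bounds the sites ahead of the pulse. For the sites behind it, we use
$$|\Lambda_j|^pH(z_j)=H(z_0),\qquad|\Lambda_j|^2N(z_j)=N(z_0).$$
Proposition 3.3, applied to $z_{j-1}$, gives $N(z_j)\le3$ and $|u_k|\le\frac34(1+\nu)$ for all bonds $k\ne0$ of $z_j$. Hence $H(z_j)=1+O(\nu)$, and
$$|\Lambda_j|^p=1+O(\nu),\qquad\|s_j\|_2^2=\|s_0\|_2^2+O(1/p),\tag{3.13}$$
with constants independent of $j$. This closes the induction.

The numbers $\beta(z_j)$ are positive and satisfy (3.11). They tend to zero, and the increments of $1/\beta(z_j)$ eventually lie between two positive constants. Therefore $b_j-b^*$ and $d(z_j,z^*)$ are comparable to $1/j$ for large $j$. The ratio in theorem 2.2(ii) equals $\rho(b_j)$, so the rate is sharp.

By (3.9), the sequence $|\Lambda_j|^p\mathcal H(z_j)$ has increments $O(j^{-2})$. With (3.8), this gives $|\Lambda_j|=\Lambda+O(1/j)$ for some $\Lambda>0$. Hence $\tau_j=j\Lambda^{1-\alpha}T^*+O(\ln j)$. On $[\tau_j,\tau_{j+1})$ we set
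$$\vartheta(\tau)=\arg\Lambda_j,\qquad\xi(\tau)=j+|\Lambda_j|^{\alpha-1}(\tau-\tau_j)/T^*.$$
Estimate (3.2), applied to $z_j$ and $z^*$, now yields (2.2).

**The impact.** Let $a_n(0)=\delta_{n,0}$ on the semi-infinite chain, and let $\tau\le\pi/4+1/100$. As long as $|u_k|\le3/4$ for $k\ge1$, (3.1) gives $\sup_{k\ge2}w_k|a_k|\le\nu$, and conservation of $H$ gives $|u_0|^p=1+O(\nu)$. Thus
$$a_0+a_1=1+O(\nu),\qquad u_0=-e^{2i\tau}+O(\nu),\qquad|a_1|=\sin\tau+O(\nu)<0.72,$$
so the assumption persists.

The solution crosses $|a_0|=|a_1|$ transversally at a time $\pi/4+O(\nu)$. After division by $iu_0=1+O(\nu)$, it is a section state with $b=b_{\rm i}+O(\nu)$, $\|s\|_2\le\nu$ and $d_\perp(z,z^*)\le\nu$. Since $b_{\rm i}>b_\infty$, condition (3.12) holds.

The inequalities in (3.12) and in the definition of $\mathcal D$ are strict for this state, and the crossing is transversal. They therefore hold for all nearby data in $\mathcal X$, which proves theorem 2.2(ii). Part (iii) follows from (3.13), from $H(Q)=1+O(\nu)$, and from $N(Q)=1+(b^*-b_{\rm i})/p+O(\nu)$.

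The same openness argument applies to the states $(b,s^*,1)$ with $b^*<b<4$. This proves theorem 2.3(i).

**Instability.** Fix $b_-\in(b_\infty/2,b_\infty)$ with $F(b_-)>b_\infty/2$. Start from $z_0=(b,s^*,1)$, with $b<b^*$ arbitrarily close to $b^*$. As above, the orbit stays in the cone, and $z_{j+1}\in\mathcal D$ as long as $b_j\ge b_-$. Now $\beta(z_j)<0$, so (3.11) forces the orbit to reach a state of $\mathcal D$ with $b<b_-$.

It remains to show that such states, with $\chi\equiv1$, stay at a positive distance from $\mathcal O$. Suppose not. Their norms are bounded and $|a_0|\ge1/2$, so the parameters $\zeta,\xi$ of the approximating elements of $\mathcal O$ are bounded. In the limit we get a state $z=\zeta Q(\cdot-\xi)$ in $\mathcal D$ with $b\le b_-$.

Comparing energies gives $|\zeta|^p=1+O(\nu)$. The solution issued from $z$ thus advances by exactly one site in a time $|\zeta|^{1-\alpha}T^*\in[\tau_-,\tau_+]$. So $z$ is a fixed point of $\mathcal T$ other than $z^*$, which is impossible. This proves theorem 2.3(ii). ∎

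### 3.6 Proof of theorem 2.4

We fix $\alpha$, put $\delta=\varepsilon^{\alpha-1}$, and change variables by
$$\dot x_n+ix_n=\varepsilon a_ne^{it},\qquad\tau=\omega\delta t,\qquad\omega=\frac1\pi\int_0^{\pi/2}\cos^{\alpha+1}s\,ds .$$
Equation (1.1) becomes
$$\frac{da_n}{d\tau}=\frac{e^{-it}}\omega\big(\chi_n\psi(u_n,t)-\chi_{n-1}\psi(u_{n-1},t)\big),\qquad\psi(u,t)=-\big(-\operatorname{Im}(ue^{it})\big)_+^\alpha,$$
with $a_n(0)=\delta_{n,0}$. The mean of $e^{-it}\psi(u,t)$ over $t$ is $-i\omega f(u)$, so the averaged equation is (2.1).

The right side is bounded and Lipschitz on bounded subsets of $\mathcal X$, uniformly in $t$ and $\chi$. We use first-order averaging, as in [1]. Splitting the time integral into fast periods shows that the oscillating part contributes $O(\delta)$. By Gronwall's lemma, solutions of the two equations with the same bounded datum differ by at most $K\delta$ in $\mathcal X$ over a slow time interval of length $2$.

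We restart this comparison at each site. The DpS crossings are transversal, so the cradle has a crossing within a slow time $K\delta$ of each of them. We obtain section states $z_j$ and factors $\Lambda_j$ for the cradle. The state $z_0$ satisfies (3.12), and
$$\|z_{j+1}-\mathcal Tz_j\|_{\mathcal X}\le K\delta\qquad\text{as long as }z_j\in\mathcal D .$$
For $j\le\kappa\delta^{-1/2}$, the mass and energy of $a$ change by at most $K\sqrt\delta$ in total. So (3.13) remains valid up to this error.

Put $\eta_j=b_j-b^*$ and $\beta_j=\beta(z_j)$. Estimates (3.3) and (3.5) give, by induction,
$$d_\perp(z_j,z^*)\le|\eta_j|+K\delta,\qquad\text{and}\qquad\eta_{j+1}\ge-K\delta\ \text{ whenever }\eta_j\ge0 .$$
Then (3.8) and (3.10) yield
$$-C\beta_j^2-K\delta\le\beta_{j+1}-\beta_j\le-c\beta_j^2+K\delta .$$

Let $\kappa$ be small. The left inequality, used when $\eta_j<0$, gives $\beta_j\ge-K_1\delta(j+1)$ by induction, since $C(K_1\delta(j+1))^2\le\delta$ in our range of $j$. The right inequality gives $\beta_j\le K_2/(j+1)$, because $\delta\le\kappa^2/j^2$.

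In particular $b_j\ge b^*-K\sqrt\delta$, and $b_j<4$ as before. So $z_j$ and $\mathcal Tz_j$ remain in $\mathcal D$, and $d(z_j,z^*)\le K/j$. We conclude by taking for $t_j$ the $j$th crossing time and $\zeta_j=\varepsilon\Lambda_je^{it_j}$. ∎

## 4 Proof of theorem 2.5

### 4.1 Exact waves

We use a convolution formulation in the spirit of [3], together with concentration-compactness [12], which was applied to lattice waves in [5]. For the cradle, the choice $T\in2\pi\mathbb N$ makes the kernel compactly supported. The same anti-resonance device was used for mass-in-mass chains in [11].

Let $p'=p/\alpha\in(1,2)$ and $\langle g,h\rangle=\operatorname{Re}\int g\bar h$. Let $\mathcal Kg=k*g$, where $k$ vanishes outside $(-T,T)$ and is given there as follows.

- For (1.2), $k(t)=i\operatorname{sgn}t$, and we set $\mathcal C=L^{p'}(\mathbb R,\mathbb C)$.
- For (1.1), $k(t)=-\sin|t|$, and $\mathcal C$ is the cone of nonnegative functions in $L^{p'}(\mathbb R)$.

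The operator $\mathcal K$ is symmetric and maps $L^{p'}$ into $L^r$ for all $r\ge p'$. Given $g\in\mathcal C$, define respectively
$$A(t)=i\int_t^{t+T}g(s)\,ds,\qquad Y(t)=\int_t^{t+T}\sin(t-s)\,g(s)\,ds .$$
Then $A(t-T)-A(t)=\mathcal Kg(t)$ and $i\dot A=g(t)-g(t+T)$. Likewise, because $T\in2\pi\mathbb N$, we have $Y(t)-Y(t-T)=\mathcal Kg(t)$ and $\ddot Y+Y=g(t+T)-g(t)$. So $a_n=A(t-nT)$ and $x_n=Y(t-nT)$ are solutions provided that, respectively,
$$g=f(\mathcal Kg),\qquad g=(\mathcal Kg)_+^\alpha.\tag{4.1}$$

Let $\mu=\sup\{\langle\mathcal Kg,g\rangle:g\in\mathcal C,\ \|g\|_{p'}\le1\}$. For (1.2), the function $\mathbf 1_{[0,T/4]}+i\mathbf 1_{[T/4,T/2]}$ shows that $\mu>0$.

For (1.1), let $l=\lceil m/2\rceil$. Take the indicator function of $2l$ intervals of length $1/10$, centered at $2\pi j$ and at $2\pi(l-1+j)+3\pi/2$ for $0\le j<l$. One has $k\ge0.9$ between the two groups and $|k|\le0.1$ within each group. Hence $\mu\ge c\,m^{2-2/p'}=c\,m^{2/p}$.

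**Lemma 4.1.** *The supremum $\mu$ is attained.*

*Proof.* Let $(g_j)$ be a maximizing sequence. Since
$$\langle\mathcal Kg_j,g_j\rangle\le\|\mathcal Kg_j\|_p\le C\|\mathcal Kg_j\|_\infty^{1-p'/p},$$
we may translate $g_j$ so that $|\mathcal Kg_j(0)|\ge c$. Along a subsequence, $g_j$ converges weakly to some $g\in\mathcal C$, and $g\ne0$.

We may also assume that $\int_{-L}^L|g_j|^{p'}$ converges for each $L\in T\mathbb N$. As $L\to\infty$, these limits increase to some $M\in(0,1]$, and $\|g\|_{p'}^{p'}\le M$.

Split $g_j$ at $|t|=L$. The quadratic form passes to the limit on the inner part, because $\mathcal K$ is compact from $L^{p'}$ to $L^p$ on bounded intervals. The cross term involves only the region $L-T<|t|<L+T$, so its upper limit in $j$ tends to zero as $L\to\infty$. Thus
$$\mu\le\langle\mathcal Kg,g\rangle+\mu(1-M)^{2/p'}\le\mu\big(M^{2/p'}+(1-M)^{2/p'}\big).$$
Since $2/p'>1$, we get $M=1$, and $g$ is a maximizer. ∎

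The Euler–Lagrange condition is $\mathcal Kg=\mu|g|^{p'-2}g$ for (1.2), and $(\mathcal Kg)_+=\mu g^{p'-1}$ for (1.1). After multiplication by $\mu^{-\alpha/(\alpha-1)}$, the maximizer solves (4.1).

The function $\mathcal Kg$ is continuous and tends to zero at infinity. Moreover,
$$\sup_{|t|\ge L}|\mathcal Kg|\le2T\sup_{|t|\ge L-T}|\mathcal Kg|^\alpha,$$
which gives the doubly exponential decay. For (1.1), Hölder's inequality and $\ell_{p'}\subset\ell_2$ give
$$\|Z(t)\|_2\le CT^{1/p}\mu^{-\alpha/(\alpha-1)}\le C_\alpha m^{-1/(\alpha-1)}.$$
This proves part (i).

### 4.2 Finitely supported data

We do not know whether $Z$ is stable. We show that it has only finitely many directions that fail to decay in a weighted norm, and we remove them by a topological shooting argument, as in [2].

Let $E$ be the space with norm $(\sum_ne^{2n}|y_n|^2)^{1/2}$. Let $\mathcal S$ be the time-$T$ map followed by the shift $(Sy)_n=y_{n+1}$, so that $Z^0=Z(0)$ is a fixed point of $\mathcal S$. The derivative of the contact force is uniformly continuous on bounded sets. Gronwall's lemma therefore gives, for $y\in E\cap\ell_2$,
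$$\mathcal S(Z^0+y)=Z^0+Ly+o(1)\|y\|_E\quad\text{in }E,\qquad\text{as }\|y\|_2\to0,\tag{4.2}$$
where $L$ is obtained from the linearized equation.

The coupling coefficients of that equation tend to zero as $|n|\to\infty$, and the uncoupled evolution over time $T$ is the identity. So $L-S$ is compact on $E$, while $\|S\|=1/e$. We can therefore choose $1/e<\theta_-<\theta<\theta_+<1$, an invariant splitting $E=E_u\oplus E_s$ with $\dim E_u<\infty$, and an equivalent norm $\|y\|=\max(\|\pi_uy\|,\|\pi_sy\|)$ such that
$$\|Ly\|\ge\theta_+\|y\|\ \text{ on }E_u,\qquad\|Ly\|\le\theta_-\|y\|\ \text{ on }E_s .$$

Write $y_j=\mathcal S^j(Z^0+y_0)-Z^0$. The mass for (1.2), and the Hamiltonian for (1.1), are conserved and uniformly convex on $\ell_2$. Their derivatives at $Z^0$ are continuous on $E$, by the decay in part (i). Hence, for $\|y_0\|_2\le1$,
$$\|y_j\|_2^2\le C\big(\|y_0\|_2^2+\|y_0\|+\|y_j\|\big).\tag{4.3}$$

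Finitely supported sequences are dense in $E$. So there is a linear map $\iota$ from $E_u$ into these sequences with $\pi_u\iota=\mathrm{Id}$ and $\|\pi_s\iota\|\le1/4$. Fix a small $r>0$. Choose $e_0$ such that $Z^0+e_0$ is finitely supported and $\|e_0\|+\|e_0\|_2\le r/2$. For $v\in E_u$ with $\|v\|\le r$, set
$$y_0=e_0+\iota(v-\pi_ue_0),\qquad\Gamma_j(v)=\frac{\pi_uy_j}{r\theta^j}.$$
Then $Z^0+y_0$ is finitely supported, $\Gamma_0(v)=v/r$, $\|y_0\|\le r$ and $\|y_0\|_2\le Cr$.

Suppose that $\|\Gamma_l(v)\|\le1$ for all $l\le j$. If $r$ is small enough, (4.2) and (4.3) show by induction that
$$\|y_j\|\le r\theta^j,\qquad\|y_j\|_2^2\le Cr,\qquad\|\Gamma_{j+1}-\theta^{-1}L\Gamma_j\|<\frac{\theta_+}\theta-1.\tag{4.4}$$

Let $U_j=\{v:\|\Gamma_l(v)\|<1\text{ for }l\le j\}$. By (4.4), the first equality $\|\Gamma_l\|=1$ along an orbit forces $\|\Gamma_{l+1}\|>1$. Therefore $\|\Gamma_j\|=1$ on $\partial U_j$. By (4.4) again, $\Gamma_{j+1}$ is homotopic to $\theta^{-1}L\Gamma_j$ without zeros on $\partial U_j$. Excision gives
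$$\deg(\Gamma_{j+1},U_{j+1},0)=\pm\deg(\Gamma_j,U_j,0).$$
All these degrees are thus $\pm1$. The compact sets $\overline{U_j}$ are nonempty and nested, so they have a common point $v$. (If $E_u=\{0\}$, take $v=0$.)

For this $v$, (4.4) holds for all $j$. Gronwall's lemma on each interval $[jT,(j+1)T]$ gives both estimates of part (ii), provided $r$ is small compared with $\eta^2$. ∎

## 5 Conclusion

For steep contact laws, an impact on the DpS chain produces a pulse with slightly more mass than a solitary wave of the same energy. The pulse radiates this excess and converges to the wave. The same mechanism governs Newton's cradle over polynomially long times. For every exponent, both models transport energy ballistically from suitable finitely supported data.

Three problems remain open. First, our threshold $\alpha_0$ is not explicit, and extending theorem 2.2 to $\alpha=3/2$ would require spectral information on the solitary wave. Second, we do not know whether the impact pulse of the cradle survives beyond the times of theorem 2.4, since non-averaged terms might push it to the unstable side. Third, we have shown that the wake stays small in $\ell_2$, but we have not described its own long-time dynamics.

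## Appendix: solution of the three-site problem

We prove lemma 3.1. Write $u_0=r_0e^{i\varphi_0}$, $u_1=-r_1e^{i\varphi_1}$ and $\Delta=\varphi_1-\varphi_0$. The equations
$$\dot u_0=i\big(2f(u_0)-f(u_1)\big),\qquad\dot u_1=i\big(2f(u_1)-f(u_0)\big)$$
give $\dot r_0=-r_1^\alpha\sin\Delta$ and $\dot r_1=r_0^\alpha\sin\Delta$. Initially $r_0=1$, $r_1=1/\sqrt2+O(1/p)$ and $\Delta=\arctan\rho$. The conserved quantities are $a_0+a_1+a_2=\rho$ and
$$h=r_0^p+r_1^p=1+O_1(\nu),\qquad M=r_0^2+r_1^2-r_0r_1\cos\Delta=1+\frac{b-b_{\rm i}}{2p}.$$

**Approach to the collision.** Set $y=p\ln(r_0/r_1)$, with initial value $y_0$ of order $p$. Then
$$r_0^p=\frac{he^y}{1+e^y},\qquad r_1^p=\frac h{1+e^y},\qquad\dot y=-\frac{ph\sin\Delta}{r_0r_1}.$$
Also $1-\cos\Delta=(M-D)/(r_0r_1)$, where $D=r_0^2+r_1^2-r_0r_1$.

For $0\le y\le y_0$, the ratio $x=r_1/r_0$ lies in $[0.7,1]$. The derivative $\partial_yD$ has the sign of $x^p(2-x)-x(2x-1)$. This is nonpositive for $p\ge5$, because $x(2-x)\le1$ and $x^3\le2x-1$. Hence
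$$M-D\ge M-(h/2)^{2/p}=\frac b{2p}+O(p^{-2}).$$
It follows that $c\le\cos\Delta\le1-c/p$. So $y$ decreases and reaches $0$ at a finite time $\tau_{\rm c}$.

Expanding $r_0$ and $r_1$ at fixed $y$ gives
$$p\sin^2\Delta\longrightarrow b+4\ln\cosh(y/2)\tag{A.1}$$
in $C^1(J)$, locally uniformly in $y$. On all of $[0,y_0]$, the left side is at least $c$ and its $b$-derivative is bounded. The formula $\tau_{\rm c}=\int_0^{y_0}r_0r_1\,dy/(ph\sin\Delta)$ and the bound $|\partial_by_0|\le C$ then give $|\partial_b\tau_{\rm c}|\le C\sqrt p$. We also have
$$r_1^\alpha\,d\tau=\frac{r_0\,|dy|}{p(1+e^y)\sin\Delta},\tag{A.2}$$
so that $\int_0^{\tau_{\rm c}}r_1^\alpha d\tau\le Cp^{-1/2}$.

To find the limit of $\tau_{\rm c}$, write $\tau_{\rm c}=\int dr_1/(r_0^\alpha\sin\Delta)$. For fixed $r_1<1$ the integrand tends to $(1-r_1^2)^{-1/2}$. The bounds $M-D\ge c/p$ and $M-D\ge r_1(r_0-r_1)-C/p$ imply
$$\sin^2\Delta\ge c(r_0-r_1)\ge c\,(r_1(\tau_{\rm c})-r_1).$$
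The integrands are thus uniformly integrable, and $\tau_{\rm c}\to\int_{1/\sqrt2}^1(1-r^2)^{-1/2}dr=\pi/4$.

**The phase.** Let $V=-u_0-2u_1=\rho-3a_2$. Then
$$V(0)=\rho,\qquad|V|^2=4M-3r_0^2=1+O(1/p),\qquad\dot V=3ir_1^\alpha e^{i\varphi_1}.$$
Hence $\frac d{d\tau}\arg V=3r_1^\alpha(2r_1-r_0\cos\Delta)/|V|^2$.

Define $\sigma=(\varphi_0+\varphi_1)/2$ at time $\tau_{\rm c}$, and let $\Delta_{\rm c}=\Delta(\tau_{\rm c})$. Since $V(\tau_{\rm c})=r_0e^{i\sigma}(\cos\frac{\Delta_{\rm c}}2+3i\sin\frac{\Delta_{\rm c}}2)$, formula (A.2) gives
$$\sqrt p\,\sigma=3\int_0^{y_0}\frac{r_0(2r_1-r_0\cos\Delta)}{4M-3r_0^2}\,\frac{dy}{(1+e^y)\sqrt p\sin\Delta}-\sqrt p\,\arctan\Big(3\tan\frac{\Delta_{\rm c}}2\Big).$$
The integrand and its $b$-derivative are bounded by $Ce^{-y}$. By (A.1) and dominated convergence,
$$\sqrt p\,\sigma\to3I(b)-\tfrac32\sqrt b=-\tfrac32\gamma(b)\qquad\text{in }C^1(J).$$

The same estimates give $\arg V=O(p^{-1/2})$ on $[0,\tau_{\rm c}]$, so $a_2=O(p^{-1/2})$ there. Moreover $a_0=a_2-u_0-u_1$, and
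$$|u_0+u_1|^2=2M-r_0^2-r_1^2\le\tfrac12+o(1).$$
Thus $|a_0|\le1/\sqrt2+o(1)$ on this interval.

**Reflection.** Put $\tau_{\rm m}=2\tau_{\rm c}$. Uniqueness for the Cauchy problem at $\tau_{\rm c}$ gives
$$u_0(\tau)=-e^{2i\sigma}\,\overline{u_1(\tau_{\rm m}-\tau)},\qquad u_1(\tau)=-e^{2i\sigma}\,\overline{u_0(\tau_{\rm m}-\tau)}.$$
Consequently $3a_0(\tau)=\rho-2u_0-u_1=\rho-e^{2i\sigma}\overline{V(\tau_{\rm m}-\tau)}$. Taking $\tau=\tau_{\rm m}$ proves (i).

On $[\tau_{\rm c},\tau_{\rm m}]$ the previous bounds hold with the roles of $a_0$ and $a_2$ exchanged, and $|u_0(\tau_{\rm m})|=1/\sqrt2+o(1)$. Every time in $[\tau_-,\tau_+]$ is within $1/100+o(1)$ of $\tau_{\rm m}$. Since $|\dot a_0|,|\dot a_2|\le1+o(1)$ and $|\dot u_0|\le3+o(1)$, we obtain (ii). Finally, (iii) follows from (A.2), the reflection, and the bound $|u_0|\le0.74$ on $[\tau_-,\tau_+]$. ∎
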